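\documentclass[oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\EH}{\widetilde{R}}
\newcommand{\EHw}{\widetilde{R}_{\mathrm{w}}}
\newcommand{\Alt}{\dot{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{Erd\H{o}s--Hajnal numbers of colored chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The poset Erd\H{o}s--Hajnal number of a red/blue-colored poset $P$ is the least $N$ such that every coloring of the Boolean lattice $Q_N$ contains $P$ or a monochromatic induced copy of $Q_n$.
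Winter showed that for the alternating chain on $t\geq 4$ elements this number lies between $2.02n$ and $(t-1)n$.
We close this gap by proving that it equals $(\lfloor t/2\rfloor+1+o(1))n$.
This determines the leading constant for every colored chain and, if $P$ is forbidden as a weak subposet, for every colored poset.
\end{abstract}

\maketitle

\section{Introduction}

A Ramsey problem asks how large a monochromatic substructure must appear in an arbitrary coloring of a host structure.
An Erd\H{o}s--Hajnal problem asks the same question about colorings that avoid one fixed pattern.
The second kind of problem originates in graph theory~\cite{EH89}, and Winter~\cite{WinterEH} brought it to the Boolean lattice.
We solve the problem asymptotically when the forbidden pattern is a chain.

Let $Q_N$ be the poset of subsets of $\{1,\dots,N\}$ ordered by inclusion.
For posets $P$ and $Q$, an injection $f:P\to Q$ gives a \emph{weak copy} of $P$ if $x\leq y$ implies $f(x)\leq f(y)$, and it gives an \emph{induced copy} if the converse holds as well.
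Copies are induced unless we say otherwise, and a \emph{coloring} assigns red or blue to each element of a poset.
The \emph{poset Ramsey number} $R(P,Q)$, introduced by Axenovich and Walzer~\cite{AW17}, is the least $N$ such that every coloring of $Q_N$ has a blue copy of $P$ or a red copy of $Q$.

A \emph{colored poset} is a poset with a fixed coloring, and a copy of a colored poset is required to preserve colors.
For a colored poset $P$, the \emph{poset Erd\H{o}s--Hajnal number} $\EH(P,Q_n)$ is the least $N$ such that every coloring of $Q_N$ has a copy of $P$ or a monochromatic copy of $Q_n$.
A colored chain is \emph{alternating} if consecutive elements have different colors, and $\Alt_t$ denotes the alternating chain on $t$ elements whose least element is red.
Winter~\cite[Theorems 4 and 5]{WinterEH} reduced the problem for all colored chains to the problem for $\Alt_t$.
He proved that $\EH(\Alt_2,Q_n)=\EH(\Alt_3,Q_n)=2n$ and that
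\[
2.02n<\EH(\Alt_t,Q_n)\leq (t-1)n
\]
for $t\geq 4$ and large $n$.
This left the leading constant undetermined for every $t\geq 4$.

Since $\EH(P,Q_n)\leq R(Q_n,Q_n)$, the problem is closely tied to constructions for the diagonal Ramsey number.
Cox and Stolee~\cite{CS18} proved $R(Q_n,Q_n)\geq 2n+1$ for large $n$ with a coloring made of four monochromatic layers, in which the boundary between the middle two is chosen at random.
Bohman and Peng~\cite{BP23} gave an explicit construction for the same bound.
After Winter's bound of $2.02n$, Ivan and Wessels~\cite{IW26} reached $2.7n-O(1)$ with a large number of layers, and Gajdzica, Hodor and Micek~\cite{GHM26} recently showed that $R(Q_n,Q_n)$ is superlinear.
In the Erd\H{o}s--Hajnal problem the number of layers is prescribed, and we must find exactly how much each layer is worth.

In Section~\ref{sec:chains} we prove that, for every fixed $t\geq 2$,
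\[
\left(\left\lfloor \frac t2\right\rfloor+1\right)n-O(n^{3/4})\leq \EH(\Alt_t,Q_n)\leq\left(\left\lfloor \frac t2\right\rfloor+1\right)n .
\]
The precise statement is Theorem~\ref{thm:main}.
It improves Winter's lower bound for every $t\geq 4$ and his upper bound for every $t\geq 5$.
The lower bound also implies that $R(Q_n,Q_n)$ is superlinear, a consequence which is not new~\cite{GHM26}.

In Section~\ref{sec:other} we obtain the same formula, with $t$ the size of a longest alternating subchain, for all colored chains and for complete multipartite posets with monochromatic parts.
We also show that it holds for every colored poset when weak copies are forbidden.
For induced copies of an arbitrary colored poset we prove only the lower bound; see Section~\ref{sec:future}.

\subsection{Notation and Common Posets}

We write $[N]=\{1,\dots,N\}$ and use $2^X$ for the poset of subsets of $X$.
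For $S\subseteq T$, the \emph{interval} $[S,T]$ consists of the sets $Z$ with $S\subseteq Z\subseteq T$.
Its \emph{ends} are $S$ and $T$, and its \emph{dimension} is $|T\setminus S|$.
An \emph{up-set} in $Q_N$ is a family that is closed under taking supersets.

The \emph{series composition} $P_1<\dots<P_t$ is the disjoint union of the posets $P_1,\dots,P_t$ with every element of $P_i$ placed below every element of $P_j$ for $i<j$.
A \emph{complete multipartite poset} is a series composition of antichains, which are called its \emph{parts}.
We write $\widehat P$ for $P$ with a new least element and a new greatest element added.

We use the following description of copies of $Q_n$.
The proof is short, so we include it.

\begin{lemma}[Axenovich and Walzer~\cite{AW17}]\label{lem:embed}
Every copy of $Q_n$ in $Q_N$ is the image of an order-preserving map $f:2^X\to Q_N$, where $X\subseteq[N]$ has size $n$ and $f(A)\cap X=A$ for all $A\subseteq X$.
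Conversely, the image of any such map is a copy of $Q_n$.
\end{lemma}

\begin{proof}
Suppose that $g:Q_n\to Q_N$ gives a copy, and choose $x_i\in g(\{i\})\setminus g([n]\setminus\{i\})$ for each $i\in[n]$.
Then $x_i\in g(I)$ if and only if $i\in I$.
Hence the $x_i$ are distinct, and we may take $X=\{x_1,\dots,x_n\}$ and $f(\{x_i:i\in I\})=g(I)$.
For the converse, intersecting with $X$ shows that $f(A)\subseteq f(A')$ implies $A\subseteq A'$.
\end{proof}

\section{Erd\H{o}s--Hajnal Numbers of Alternating Chains}\label{sec:chains}

Both of our bounds say that $n$ additional dimensions correspond to two additional changes of color.
We begin with the upper bound, which is the simpler of the two.

\subsection{Finding Alternating Chains}

We build an alternating chain from both ends at once.
Changing the color at one end can cost $n$ dimensions.
However, when the two ends have the same color, we can change both for a total cost of $n$.
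The proof uses an embedding that shifts the upper levels of $Q_n$, a device familiar from~\cite{AW17,LT22}.

\begin{lemma}\label{lem:peel}
Consider a coloring of $Q_N$ with no monochromatic copy of $Q_n$.
If an interval of dimension $m\geq 2n$ has both ends of one color, then it contains an interval of dimension at least $m-n$ that has both ends of the other color.
\end{lemma}

\begin{proof}
We may identify the interval with $Q_m$ and assume that $\varnothing$ and $[m]$ are blue.
Let $S$ be a red set of minimum size and let $u=|S|$.
The subsets of $[n]$ are not all blue, so $S$ exists and $u\leq n$.
As $m\geq 2n$, there is a set $X\subseteq[m]\setminus S$ of size $n$.
For $A\subseteq X$, define
\[
f(A)=\begin{cases}A&\text{if }|A|<u,\\ A\cup([m]\setminus X)&\text{if }|A|\geq u.\end{cases}
\]
By Lemma~\ref{lem:embed}, the image of $f$ is a copy of $Q_n$, so it contains a red set $T=f(A)$.
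All sets of size less than $u$ are blue, so $|A|\geq u$.
Therefore $S\subseteq[m]\setminus X\subseteq T$ and $|T\setminus S|=|A|+(m-n)-u\geq m-n$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $c\geq 1$ be an integer and let $N\geq cn$.
Every coloring of $Q_N$ with no monochromatic copy of $Q_n$ contains an alternating chain on $2c$ elements.
\end{theorem}

\begin{proof}
We first show, by induction on $j\geq 1$, that if an interval of dimension at least $jn$ has ends of the same color, then these ends are joined by an alternating chain on $2j+1$ elements.
For $j=1$, the interval contains a copy of $Q_n$ and hence a set of the other color.
For $j\geq 2$, apply the induction hypothesis to the interval given by Lemma~\ref{lem:peel} and add the two original ends.

This proves the theorem when $\varnothing$ and $[N]$ have the same color, so suppose that their colors differ.
If $c=1$, then these two sets form the chain.
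If $c\geq 2$, choose $S\subseteq[n]$ whose color differs from that of $\varnothing$.
The interval $[S,[N]]$ has dimension at least $(c-1)n$ and ends of the same color, so its ends are joined by an alternating chain on $2c-1$ elements.
Adding $\varnothing$ completes the proof.
\end{proof}

\subsection{A Random Up-Set}

To match Theorem~\ref{thm:upper}, we need to color nearly $n$ consecutive levels with only two layers in a way that helps neither color.
The boundary between these layers will be an up-set that can be entered, and also left, by changing a few elements from \emph{any} sufficiently large prescribed set.
The prescribed set only has to be slightly larger than the number of levels.

The construction combines two classical ideas.
The first is to generate an up-set from random sets, as in the work of Talagrand~\cite{Talagrand96}.
The second is Erd\H{o}s's observation~\cite{Erdos63} that in a random tournament every small set of players is beaten by a single player.

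\begin{lemma}\label{lem:upset}
Let $b,d,s,N$ be positive integers with $d\leq s$ and $s+b+d\leq N$, and let
\[
r=10\left\lceil\sqrt N\right\rceil\frac{b+d}{d}.
\]
There is an up-set $\U\subseteq Q_N$ such that the following hold for all $S,X\subseteq[N]$ with $s\leq|S|\leq s+b$ and $|X|\geq b+d$.
\begin{enumerate}
\item If $X\cap S=\varnothing$, then $S\cup A\in\U$ for some $A\subseteq X$ with $|A|\leq r$.
\item If $X\subseteq S$, then $S\setminus A\notin\U$ for some $A\subseteq X$ with $|A|\leq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider sets $X$ of size exactly $b+d$.
Let $k=\lceil\sqrt N\rceil$, define $q\in(0,1)$ by $q^{d/2}=8^{-k}$, and let $p=1-q$.
Then $p\leq\ln(1/q)\leq 5k/d$, so $p|X|\leq r/2$.
Set
\[
M=\left\lceil q^{-(N-s-b-d/2)}\right\rceil\qquad\text{and}\qquad M'=\left\lceil q^{-(s-d/2)}\right\rceil .
\]
Both powers of $q$ are at least $1$, so rounding increases them by a factor of at most $2$.

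Choose sets $F_1,\dots,F_M,G_1,\dots,G_{M'}\subseteq[N]$ by placing each element in each set with probability $p$.
For every pair $(i,j)\in[M]\times[M']$, toss a fair coin to decide whether $F_i$ \emph{beats} $G_j$ or $G_j$ \emph{beats} $F_i$.
All of these choices are independent.
For $Z\subseteq[N]$, let
\[
I(Z)=\{i:F_i\subseteq Z\}\qquad\text{and}\qquad J(Z)=\{j:G_j\cap Z=\varnothing\},
\]
and define
\[
\U=\{Z:\text{there is an $i\in I(Z)$ such that $F_i$ beats $G_j$ for all $j\in J(Z)$}\}.
\]
As $Z$ grows, $I(Z)$ grows and $J(Z)$ shrinks, so $\U$ is an up-set.
Moreover,
\begin{equation}\label{eq:out}
\text{if there is a $j\in J(Z)$ such that $G_j$ beats $F_i$ for all $i\in I(Z)$, then $Z\notin\U$.}
\end{equation}
Note that $\Pr[i\in I(Z)]=q^{N-|Z|}$ and $\Pr[j\in J(Z)]=q^{|Z|}$.

Fix $S$ with $s\leq|S|\leq s+b$.
Each of $|I(S)|$ and $|J(S)|$ is binomial with mean at most $2q^{d/2}\leq 4^{-k}$.
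A binomial variable with mean $\mu$ is at least $k$ with probability at most $\mu^k$, so
\begin{equation}\label{eq:few}
\Pr\big[|I(S)|\geq k\text{ or }|J(S)|\geq k\big]\leq 2\cdot 4^{-k^2}\leq 2\cdot 4^{-N}.
\end{equation}

\textit{Property (1).}
Fix $X$ disjoint from $S$.
Call $i\in[M]$ \emph{good} if $F_i\subseteq S\cup X$, $|F_i\cap X|\leq r$, and $F_i$ beats $G_j$ for all $j\in J(S)$.
If $i$ is good and $A=F_i\cap X$, then $i\in I(S\cup A)$ and $J(S\cup A)\subseteq J(S)$, so $S\cup A\in\U$.

Condition on any outcome of $G_1,\dots,G_{M'}$ with $|J(S)|\leq k-1$.
The three requirements on $i$ are independent.
The first has probability at least $q^{N-s-b-d}$ because $|S\cup X|\geq s+b+d$.
The second has probability at least $1/2$ by Markov's inequality, and the third has probability at least $2^{-(k-1)}$.
Thus the expected number of good indices is at least
\[
Mq^{N-s-b-d}\,2^{-k}\geq q^{-d/2}\,2^{-k}=4^k\geq 4k^2\geq 4N.
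\]
Different indices are good independently, so
\begin{equation}\label{eq:in}
\Pr\big[|J(S)|<k\text{ and (1) fails for $(S,X)$}\big]\leq e^{-4N}.
\end{equation}

\textit{Property (2).}
Fix $X\subseteq S$.
Call $j\in[M']$ \emph{good} if $G_j\cap(S\setminus X)=\varnothing$, $|G_j\cap X|\leq r$, and $G_j$ beats $F_i$ for all $i\in I(S)$.
If $j$ is good and $A=G_j\cap X$, then $j\in J(S\setminus A)$ and $I(S\setminus A)\subseteq I(S)$, so $S\setminus A\notin\U$ by~\eqref{eq:out}.
Condition on any outcome of $F_1,\dots,F_M$ with $|I(S)|\leq k-1$.
Since $|S\setminus X|\leq s-d$, the expected number of good indices is at least $M'q^{s-d}\,2^{-k}\geq 4^k$.
As before,
\begin{equation}\label{eq:leave}
\Pr\big[|I(S)|<k\text{ and (2) fails for $(S,X)$}\big]\leq e^{-4N}.
\end{equation}

There are at most $2^N$ sets $S$ and at most $3^N$ pairs $(S,X)$ of each kind.
By \eqref{eq:few}, \eqref{eq:in} and~\eqref{eq:leave}, the probability that $\U$ violates the lemma is at most
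\[
2\cdot 2^N4^{-N}+2\cdot 3^Ne^{-4N},
\]
which is less than $1$ because $N\geq s+b+d\geq 3$.
\end{proof}

\subsection{Banded Colorings}

We now cut $Q_N$ into bands of $b$ consecutive levels and split each interior band along an up-set from Lemma~\ref{lem:upset}.
With three bands, the layers are arranged as in the coloring of Cox and Stolee~\cite{CS18}, but the random boundary now spreads over the whole middle band.
In a red copy of $Q_n$, some element near the bottom is forced into the top band.
In a blue copy, some element near the top is forced into the bottom band.
In both cases too few levels remain.

\begin{prop}\label{prop:bands}
Let $c\geq 2$ and $b>d\geq 1$ be integers, let $N=cb-1$, and let $r=10\lceil\sqrt N\rceil(b+d)/d$.
If
\[
n\geq b+d+(c-2)r,
\]
then there is a coloring of $Q_N$ with no monochromatic copy of $Q_n$ and no copy of $\Alt_{2c-2}$.
\end{prop}

\begin{proof}
For $0\leq j\leq c-1$, let $\B_j=\{S:jb\leq|S|<(j+1)b\}$.
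These bands partition $Q_N$.
For $1\leq j\leq c-2$, we have $d\leq jb$ and $jb+b+d\leq N$, so Lemma~\ref{lem:upset} with $s=jb$ gives an up-set $\U_j$.
Define
\[
\varphi(S)=\begin{cases}
1&\text{if }S\in\B_0,\\
2j&\text{if }S\in\B_j\setminus\U_j\text{ and }1\leq j\leq c-2,\\
2j+1&\text{if }S\in\B_j\cap\U_j\text{ and }1\leq j\leq c-2,\\
2c-2&\text{if }S\in\B_{c-1},
\end{cases}
\]
and color $S$ blue if $\varphi(S)$ is odd and red if $\varphi(S)$ is even.
Since each $\U_j$ is an up-set, $\varphi$ is order-preserving.
Along an alternating chain that starts with a red set, $\varphi$ is strictly increasing and takes values in $\{2,\dots,2c-2\}$.
Such a chain has at most $2c-3$ elements, so there is no copy of $\Alt_{2c-2}$.

Suppose that there is a monochromatic copy of $Q_n$, and let $f:2^X\to Q_N$ be as in Lemma~\ref{lem:embed}.
By our assumption on $n$,
\begin{equation}\label{eq:room}
|X\setminus A|\geq b+d\quad\text{whenever $|A|\leq(c-2)r$.}
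\end{equation}

\textit{Red copies.}
For $j=1,\dots,c-1$, we find $A_j\subseteq X$ with $|A_j|\leq(j-1)r$ and $|f(A_j)|\geq jb$.
As $\B_0$ is blue, we may take $A_1=\varnothing$.
Suppose that $A_j$ has been found and $j\leq c-2$.
If $|f(A_j)|\geq(j+1)b$, let $A_{j+1}=A_j$.
Otherwise $f(A_j)\in\B_j$.
The set $X\setminus A_j$ is disjoint from $f(A_j)$, so \eqref{eq:room} and Lemma~\ref{lem:upset}(1) give $A\subseteq X\setminus A_j$ with $|A|\leq r$ and $f(A_j)\cup A\in\U_j$.
Let $A_{j+1}=A_j\cup A$.
Then $f(A_{j+1})$ contains $f(A_j)\cup A$ and therefore lies in $\U_j$.
It is red, so it does not lie in $\B_j$, and hence its size is at least $(j+1)b$.

At the end of this process, \eqref{eq:room} gives
\[
|f(X)|\geq|f(A_{c-1})|+|X\setminus A_{c-1}|\geq(c-1)b+b+d>N,
\]
which is impossible.

\textit{Blue copies.}
For $j=c-1,\dots,1$, we find $D_j\subseteq X$ with $|D_j|\leq(c-1-j)r$ and $|f(X\setminus D_j)|<jb$.
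As $\B_{c-1}$ is red, we may take $D_{c-1}=\varnothing$.
Suppose that $D_{j+1}$ has been found and $j\geq 1$, and let $S=f(X\setminus D_{j+1})$.
If $|S|<jb$, let $D_j=D_{j+1}$.
Otherwise $S\in\B_j$.
Since $X\setminus D_{j+1}\subseteq S$, \eqref{eq:room} and Lemma~\ref{lem:upset}(2) give $A\subseteq X\setminus D_{j+1}$ with $|A|\leq r$ and $S\setminus A\notin\U_j$.
Let $D_j=D_{j+1}\cup A$.
Then $f(X\setminus D_j)$ is contained in $S\setminus A$ and therefore lies outside $\U_j$.
It is blue, so it does not lie in $\B_j$, and hence its size is less than $jb$.

At the end of this process, $|X\setminus D_1|\leq|f(X\setminus D_1)|<b$, which contradicts~\eqref{eq:room}.
\end{proof}

It remains to choose the parameters.

\begin{theorem}\label{thm:main}
Let $t\geq 2$ and $c=\lfloor t/2\rfloor+1$.
If $n\geq 10^5c^3$, then
\[
c\left(n-10(cn)^{3/4}\right)\leq\EH(\Alt_t,Q_n)\leq cn,
\]
and the upper bound holds for all $n\geq 1$.
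In particular, $\EH(\Alt_t,Q_n)=(1+o(1))(\lfloor t/2\rfloor+1)n$ whenever $t=o(n^{1/3})$.
\end{theorem}

\begin{proof}
\textit{Lower bound.}
Let $z=(cn)^{3/4}$, so that $2\leq z\leq n/15$.
Set $d=\lceil 4z\rceil$ and $b=\lceil n-10z\rceil$.
Then $b\geq 5z>d$ and $b+d\leq n-6z+2\leq n-5z$.
With $N$ and $r$ as in Proposition~\ref{prop:bands}, we have $\lceil\sqrt N\rceil\leq 2\sqrt{cn}$, and so
\[
(c-2)r\leq c\cdot 20\sqrt{cn}\cdot\frac{n}{4z}=5z.
\]
Thus $n\geq b+d+(c-2)r$, and the proposition gives a coloring of $Q_{cb-1}$ with no monochromatic copy of $Q_n$ and no copy of $\Alt_{2c-2}$.
Since $2c-2\leq t$, it has no copy of $\Alt_t$.
Therefore $\EH(\Alt_t,Q_n)\geq cb$.

\textit{Upper bound.}
As $2c\geq t+1$, an alternating chain on $2c$ elements contains $\Alt_t$ whichever color it starts with.
Apply Theorem~\ref{thm:upper}.
\end{proof}

The coloring in Proposition~\ref{prop:bands} has no alternating chain on $2c-1$ elements.
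Restricting it to an interval, with $c=\lfloor\alpha\rfloor+1$, shows that Theorem~\ref{thm:upper} is exact.

\begin{cor}\label{cor:exact}
Fix a real number $\alpha\geq 1$, and let $n$ be sufficiently large.
Among all colorings of $Q_{\lfloor\alpha n\rfloor}$ with no monochromatic copy of $Q_n$, the minimum size of a longest alternating chain is exactly $2\lfloor\alpha\rfloor$.
\end{cor}

\section{Other Colored Posets}\label{sec:other}

For a nonempty colored poset $P$, let $\lambda(P)$ be the maximum size of an alternating chain in $P$, and let $c(P)=\lfloor\lambda(P)/2\rfloor+1$.
Let $\EHw(P,Q_n)$ be the least $N$ such that every coloring of $Q_N$ has a \emph{weak} copy of $P$ or a monochromatic induced copy of $Q_n$.

\begin{prop}\label{prop:generallower}
For every fixed colored poset $P$,
\[
\EH(P,Q_n)\geq\EHw(P,Q_n)\geq c(P)n-O(n^{3/4}).
\]
\end{prop}

\begin{proof}
The first inequality holds because induced copies are weak copies.
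After exchanging the colors if necessary, $P$ contains $\Alt_{\lambda(P)}$, so a coloring with no copy of $\Alt_{\lambda(P)}$ has no weak copy of $P$.
If $\lambda(P)\geq 2$, apply Theorem~\ref{thm:main}.
If $\lambda(P)=1$, color all of $Q_{n-1}$ blue.
\end{proof}

For upper bounds, we pass to a slightly smaller Boolean lattice that avoids an alternating chain.
The next lemma adapts the decomposition into phases that Winter~\cite[Theorem 4]{WinterEH} used for chains.

\begin{lemma}\label{lem:reduce}
Let $P$ be a series composition $P_1<\dots<P_t$ of nonempty monochromatic posets whose colors alternate.
Let $N_0,\dots,N_t$ satisfy $R(\widehat{P_j},Q_{N_j})\leq N_{j-1}$ for all $j\in[t]$.
If a coloring of $Q_{N_0}$ has no copy of $P$, then some copy of $Q_{N_t}$ has no alternating chain on $t$ elements that starts with the color of $P_1$.
\end{lemma}

\begin{proof}
Let $\V_0=Q_{N_0}$.
For $j\in[t]$, let $\V_j$ be the family of sets that properly contain every member of some copy of the colored poset $P_1<\dots<P_j$.
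Each $\V_j$ is an up-set, and $\V_t$ is empty.
Let $\D_j$ consist of the sets in $\V_{j-1}\setminus\V_j$ that have the color of $P_j$.

The family $\D_j$ contains no copy of $\widehat{P_j}$.
Indeed, the least element of such a copy would lie above a copy of $P_1<\dots<P_{j-1}$, and so its greatest element would lie in $\V_j$.
It follows that every copy of $Q_{N_{j-1}}$ contains a copy of $Q_{N_j}$ that avoids $\D_j$.
Applying this for $j=1,\dots,t$, we find a copy of $Q_{N_t}$ that avoids all of $\D_1,\dots,\D_t$.

Suppose that this copy contains a chain $Z_1\subset\dots\subset Z_t$ in which $Z_j$ has the color of $P_j$.
Whenever $Z_j\in\V_{j-1}$, we also have $Z_j\in\V_j$, since $Z_j\notin\D_j$.
Starting from $Z_1\in\V_0$ and using that the $\V_j$ are up-sets, we obtain $Z_t\in\V_t$, a contradiction.
\end{proof}

We apply the lemma with two known Ramsey bounds.

\begin{theorem}\label{thm:known}
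\leavevmode
\begin{enumerate}
\item \textup{(Axenovich and Walzer~\cite{AW17})} If $C$ is a chain, then $R(C,Q_n)=n+|C|-1$.
\item \textup{(Winter~\cite{WinterK})} If $K$ is a fixed complete multipartite poset, then $R(K,Q_n)\leq n+O(n/\log n)$.
\end{enumerate}
\end{theorem}

\subsection{Chains and Complete Multipartite Posets}

\begin{cor}\label{cor:multipartite}
If $P$ is a colored chain or, more generally, a colored complete multipartite poset in which every part is monochromatic, then
\[
\EH(P,Q_n)=(c(P)+o(1))n.
\]
\end{cor}

\begin{proof}
The lower bound is Proposition~\ref{prop:generallower}.
For the upper bound, group consecutive parts of the same color to write $P$ as in Lemma~\ref{lem:reduce} with $t=\lambda(P)$.
Each $\widehat{P_j}$ is complete multipartite, so by Theorem~\ref{thm:known}(2) we may take $N_t=c(P)n$ and $N_0=c(P)n+O(n/\log n)$.
Since $2c(P)\geq t+1$, the copy of $Q_{N_t}$ given by the lemma has no alternating chain on $2c(P)$ elements.
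By Theorem~\ref{thm:upper}, it contains a monochromatic copy of $Q_n$.
\end{proof}

\subsection{Weak Copies}

When weak copies are forbidden, no assumption on $P$ is needed.

\begin{theorem}\label{thm:weak}
For every fixed colored poset $P$,
\[
c(P)n-O(n^{3/4})\leq\EHw(P,Q_n)\leq c(P)n+2(\lambda(P)+1)(|P|+1).
\]
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:generallower}.
For the upper bound, let $t=\lambda(P)+1$.
For each color $\gamma$, let $K_\gamma$ be the colored chain made of $t$ monochromatic blocks of size $|P|$, where the colors of the blocks alternate and start with $\gamma$.

We claim that each $K_\gamma$ contains a weak copy of $P$.
For $x\in P$, let $h(x)$ be the maximum size of an alternating chain whose greatest element is $x$.
Of the blocks numbered $h(x)$ and $h(x)+1$, let $\beta(x)$ be the one that has the color of $x$.
Suppose that $x<y$.
If $x$ and $y$ have the same color, then $h(x)\leq h(y)$ and hence $\beta(x)\leq\beta(y)$.
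If their colors differ, then $\beta(x)\leq h(x)+1\leq h(y)\leq\beta(y)$.
We therefore obtain a weak copy of $P$ by placing each $x$ in block $\beta(x)$ and following a linear extension of $P$ within each block.

Now let $N=c(P)n+2t(|P|+1)$, and consider a coloring of $Q_N$ with no weak copy of $P$.
It contains neither $K_{\mathrm{red}}$ nor $K_{\mathrm{blue}}$.
Apply Lemma~\ref{lem:reduce} to $K_{\mathrm{red}}$ and then, inside the resulting Boolean lattice, to $K_{\mathrm{blue}}$.
By Theorem~\ref{thm:known}(1), each application costs $t(|P|+1)$ dimensions.
We are left with a copy of $Q_{c(P)n}$ that has no alternating chain on $t$ elements.
As $2c(P)\geq t$, Theorem~\ref{thm:upper} gives a monochromatic copy of $Q_n$.
\end{proof}

\section{Future Work}\label{sec:future}

For induced copies of a general colored poset we have no upper bound to match Proposition~\ref{prop:generallower}.
The obstacle is that Lemma~\ref{lem:reduce} cannot produce incomparable elements of different colors.

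\begin{question}
For which colored posets $P$ is $\EH(P,Q_n)=(c(P)+o(1))n$?
\end{question}

The upper bound in Theorem~\ref{thm:main} is attained for $t\in\{2,3\}$~\cite{WinterEH}.
For larger $t$, the exponent $3/4$ comes from balancing the two losses $d$ and $(c-2)r$ in Proposition~\ref{prop:bands}, and we have no reason to believe that it is optimal.

\begin{question}
What is the order of $3n-\EH(\Alt_4,Q_n)$?
Is $\EH(\Alt_5,Q_n)-\EH(\Alt_4,Q_n)$ unbounded?
\end{question}

Finally, Theorem~\ref{thm:main} is asymptotically tight for $t=o(n^{1/3})$, while $\EH(\Alt_t,Q_n)=R(Q_n,Q_n)$ once $t$ is large enough in terms of $n$.

\begin{question}
How quickly can $t$ grow with $n$ while $\EH(\Alt_t,Q_n)$ remains asymptotic to $(\lfloor t/2\rfloor+1)n$?
\end{question}

\end{document}
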